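\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathrm{c}}

\begin{document}

\begin{center}
{\Large\textbf{A recursion over thresholds for efficient\\[2pt] causal multiloop representations}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf\boldmath
Causal representations express the energy integral of a Feynman graph through its physical thresholds alone. The known general constructions are sums with exponentially many terms. We prove that this growth is unavoidable for a sum of products of the usual form, and we show how to avoid it by nesting the sum. For any connected graph with $n$ vertices and $B$ connected binary partitions, we give an explicit subtraction-free recursion that divides once by each of the $2B$ causal propagators and uses $O(nB^2)$ further operations. No acyclic orientations are enumerated. At a fixed number $L$ of loops, a graph with $m$ lines needs only $O(m^{L+1})$ operations. This exponent is optimal among schemes that divide only by linear functions of the energies.}

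\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}
\label{sec:intro}
Numerical calculations of higher-order corrections evaluate a loop integrand at a very large number of points, so both the stability and the cost of one evaluation matter. The Loop-Tree Duality (LTD) \cite{Catani,OpenLoop} integrates the loop energies by residues and leaves a sum over spanning trees. A graph with $L$ loops and $m$ lines has at most $\binom{m}{L}$ such trees, and the sum costs $O(m^{L+1})$ operations at fixed $L$. Its terms, however, have spurious poles that cancel only in the total. Causal representations \cite{Causal,cLTD} remove these poles.

Sborlini \cite{SborliniPRD,SborliniProc} proposed to build a causal representation directly from the graph. The denominators are attached to the partitions of the vertices into two connected sets, and geometrical rules select which products of them occur. The resulting formula was conjectural, as was the related one of Ref.~\cite{Torres}. The existence of such formulae has since been settled. Benincasa and Torres Bobadilla \cite{Benincasa} used cosmological polytopes. Capatti \cite{CFF} derived the Cross-Free Family representation by contracting edges in each acyclic orientation, and Sterman and Venkata \cite{Sterman} obtained similar results from partial time orderings. Most recently, R\'ios-S\'anchez and Rodrigo \cite{Rios} derived causal representations from the normal fan of the graphical zonotope, whose vertices are the acyclic orientations.

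The cost of these representations is much less understood. The search for consistent orientations was singled out as a potential bottleneck in Ref.~\cite{SborliniProc}, and it has motivated quantum algorithms \cite{Quantum,Quantum2}. The constructions of Refs.~\cite{CFF,Sterman,Rios} sum over all acyclic orientations. The representation of Ref.~\cite{cLTD} also has exponentially many terms, although its authors showed on benchmarks that common subexpressions help considerably. Recursive generation of causal terms was studied in Ref.~\cite{Kromin}. To our knowledge, no polynomial bound has been proved for general graphs.

In this article, we show that the cost is governed by the number of thresholds rather than by the number of orientations. Let the graph have $n$ vertices and $B$ connected binary partitions. We prove the following results.
\begin{enumerate}
\item An explicit recursion computes the scalar integrand from the causal propagators with $O(nB^2)$ operations and no subtractions (Theorems~\ref{thm:rec} and~\ref{thm:cost}). For ladder graphs this is polynomial in the number of loops, whereas both the LTD sum and the sum over orientations are exponential.
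\item At fixed $L$, the cost can be reduced to $O(m^{L+1})$, the order of the non-causal LTD sum (Theorem~\ref{thm:loops}).
\item Every formula of the type proposed in Ref.~\cite{SborliniProc} has at least one term per acyclic orientation, and every scheme with linear denominators needs at least $2B$ divisions (Theorem~\ref{thm:lower}). Within such schemes the exponent $L+1$ cannot be improved.
\end{enumerate}

Several ingredients are known. Reusing partial results is the principle of the Berends--Giele recursion \cite{BG} and of the counting of linear extensions through order ideals \cite{DeLoof}. Applied directly to time orderings, it visits all $2^n$ sets of vertices and introduces unphysical denominators. Splitting level sets into connected components appears in Refs.~\cite{FerayReiner,Sterman}, and filling their holes is a device from image analysis \cite{Monasse}. The time shift that produces a denominator is the one behind the contraction identity of Ref.~\cite{CFF}. Our contribution is a system of partial integrals that closes on physical thresholds and sums all orientations at once.

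\section{Brief introduction to causal representations}
\label{sec:setup}
Let $G$ be a connected graph without self-loops, with vertex set $V$, $n\ge2$ vertices, $m$ lines and $L=m-n+1$ loops. Its order is $k=n-1$. We write $E_e=q_{e,0}^{(+)}=\sqrt{\vec q_e^{\,2}+m_e^2-\imath0}$ for the on-shell energy of the line $e$, and $p_a$ for the external energy entering the vertex $a$, with $\sum_a p_a=0$. One vertex $r$ is chosen as the \emph{root}.

We start from the standard time representation of the scalar integral (see, e.g., Refs.~\cite{CFF,Sterman}). After a Wick rotation, insert
\[
\frac{1}{E^2-q_0^2}=\frac1{2E}\int d\tau\, e^{-E|\tau|+q_0\tau}
\]
for every line. The loop energy integrals force the variables $\tau_e$ to be differences of vertex times. With the measure $-\imath\,d^d\ell/(2\pi)^d$ for each loop, this gives
\begin{equation}
\int_{\ell_1,\ldots,\ell_L}\prod_e\frac{1}{q_{e,0}^2-E_e^2}
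=(-1)^m\int_{\vec\ell_1,\ldots,\vec\ell_L}\frac{\Phi}{\prod_e 2E_e}\,,
\end{equation}
where
\begin{equation}
\Phi=\int\prod_{a\ne r}dt_a\;e^{-\varphi(t)}\,,\qquad
\varphi(t)=\sum_{e=ab}E_e\,|t_a-t_b|+\sum_a p_at_a\,,\qquad t_r=0\,.
\label{eq:Phi}
\end{equation}
We work with $E_e>0$ and real $p$ such that $\varphi(t)>0$ for $t\neq0$. This holds for all small $p$, and it makes every integral below converge. The results are identities between rational functions, so they extend to physical kinematics.

A non-empty set of vertices is \emph{connected} if it induces a connected subgraph. A \emph{region} is a set $S\not\ni r$ such that both $S$ and $V\setminus S$ are connected. Regions label the connected binary partitions, and $B$ is their number. If $\delta S$ is the set of lines with exactly one end in $S$, the \emph{causal propagators} are
\begin{equation}
\lambda_S^\pm=\sum_{e\in\delta S}E_e\pm\sum_{a\in S}p_a=\varphi(\pm\one_S)\,,
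\end{equation}
where $\one_S$ is the indicator vector of $S$. The formula of Refs.~\cite{SborliniPRD,SborliniProc} has the form
\begin{equation}
\Phi=\sum_{\sigma=1}^{M}\frac{{\cal N}_\sigma}{\lambda_{\sigma(1)}\cdots\lambda_{\sigma(k)}}\,,
\label{eq:master}
\end{equation}
where we count a term and its time reverse separately.

\section{Geometry of the time integrals}
\label{sec:geometry}
The \emph{boundary} $\partial S$ of a region is the set of its vertices that have a neighbour outside $S$. It is never empty. We denote by $\cc(A)$ the set of connected components of a vertex set $A$. For a connected set $C\not\ni r$, the \emph{filling} $\overline C$ is the complement of the component of $V\setminus C$ that contains $r$. We need three elementary facts.
\begin{itemize}
\item[(R1)] If $A\ni r$ is connected, every component of $V\setminus A$ is a region.
\item[(R2)] $\overline C$ is a region, and $\partial\overline C\subseteq C$.
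\item[(R3)] If $C$ lies in a region $S$, then $\overline C\subseteq S$, with equality if and only if $\partial S\subseteq C$.
\end{itemize}
The first two hold because the components of the complement of a connected set are all adjacent to that set and are not adjacent to each other. For (R3), the set $V\setminus S$ is connected, contains $r$ and avoids $C$, so it avoids $\overline C$. If $\partial S\subseteq C$, every path from $r$ into $S$ meets $C$, and so $\overline C=S$. The converse is (R2).

A \emph{configuration} on $A\subseteq V\setminus r$ is a vector $t\in\mathbb R^A$, extended by zero to $V$. We ignore sets of measure zero, and so assume that the times in $A$ are distinct and non-zero. A vertex is \emph{late} if $t_a>0$ and \emph{early} if $t_a<0$. A \emph{cluster} is a connected component of the set of early vertices. Two properties of $\varphi$ follow line by line from Eq.~\eqref{eq:Phi}.
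\begin{itemize}
\item[(T1)] \emph{Shift}: If $t$ is supported on a region $S$ and $\pm t\ge0$ on $\partial S$, then $\varphi(t\pm s\one_S)=\varphi(t)+s\lambda^\pm_S$ for all $s\ge0$.
\item[(T2)] \emph{Splitting}: If $A$ is a disjoint union of pieces $A_i$, and every line between different pieces joins an early vertex to a late one, then $\varphi(t)=\sum_i\varphi(t|_{A_i})$.
\end{itemize}

\subsection{Causal currents}
\label{ssec:currents}
For each vertex $v$, fix an ordering $w_1,\ldots,w_{d(v)}$ of its distinct neighbours. The dependence of $w_j$ on $v$ is left implicit, and $0\le j\le d(v)$ below. We use two auxiliary sets.

For a region $R\not\ni v$, let $\partial_{v,j}R$ consist of the vertices of $R$ that have a neighbour outside $R\cup v$, together with those of $w_1,\ldots,w_j$ that lie in $R$. This set grows with $j$ and equals $\partial R$ when $j=d(v)$.

For a configuration with $t_v=0$, let $K_j$ be the union of $\{v\}$ and the clusters that contain one of $w_1,\ldots,w_j$. This set is connected and grows with $j$.

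We now define four \emph{causal currents}. Each is the integral of $e^{-\varphi}$ over a set of configurations, called its domain. The arguments $R$ and $S$ are always regions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Current & Configurations on & Condition\\
\hline
$W(R)$ & $R$ & all vertices of $\partial R$ are late\\
$X_{v,j}(R)$, \ $v\notin R$ & $R$ & all vertices of $\partial_{v,j}R$ are late\\
$F(S)$ & $S$ & a single cluster contains $\partial S$\\
$Y_{v,j}(S)$, \ $v\in S$ & $S\setminus v$ & $\partial S\subseteq K_j$, but no single cluster contains $\partial S$\\
\hline
\end{tabular}
\end{center}
By (R3), the condition for $F(S)$ says that $S$ is the filling of a cluster. Thus $F$ is not in general the time reverse of $W$. The extra connectivity requirement is what prevents double counting.

\subsection{Recursion rules}
\label{ssec:rules}
We say that a region $N\not\ni v$ is \emph{attached at} $(v,j)$ if it contains $w_j$ and none of $w_1,\ldots,w_{j-1}$. The terms of the recursion are chosen by two rules.
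\begin{enumerate}
\item \emph{Removal}: Given a region $R\not\ni v$, select the regions $N\subseteq R$ attached at $(v,j)$ such that every line from $N$ to $V\setminus R$ ends at $v$.
\item \emph{Fusion}: Given a region $S\ni v$, select the pairs of disjoint regions $T,N\subseteq S$ such that $v\in T$, $N$ is attached at $(v,j)$, every line from $N$ to $T$ ends at $v$, and $\partial S\subseteq T\cup N$.
\end{enumerate}

\begin{theorem}
\label{thm:rec}
With empty products equal to $1$, and for $1\le j\le d(v)$,
\begin{align}
\Phi&=\prod_{Q\in\cc(V\setminus r)}X_{r,0}(Q)\,,\label{eq:start}\\
W(R)&=\frac1{\lambda_R^+}\sum_{v\in\partial R}\ \prod_{Q\in\cc(R\setminus v)}X_{v,0}(Q)\,,\label{eq:W}\\
F(S)&=\frac1{\lambda_S^-}\sum_{v\in S}Y_{v,d(v)}(S)\,,\label{eq:F}\\
X_{v,j-1}(R)&=X_{v,j}(R)+\sum_{N}F(N)\prod_{Q\in\cc(R\setminus N)}X_{v,j}(Q)\,,\label{eq:X}\\
Y_{v,j}(S)&=Y_{v,j-1}(S)+\sum_{(T,N)}Y_{v,j-1}(T)\,F(N)\prod_{Q\in\cc(S\setminus(T\cup N))}X_{v,j}(Q)\,.\label{eq:Y}
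\end{align}
The sums in Eqs.~\eqref{eq:X} and~\eqref{eq:Y} follow rules 1 and 2, respectively. The boundary values are
\begin{equation}
X_{v,d(v)}(R)=W(R)\,,\qquad
Y_{v,0}(S)=\begin{cases}\prod_{Q\in\cc(S\setminus v)}X_{v,0}(Q)&\text{if }\partial S=\{v\}\,,\\ 0&\text{otherwise.}\end{cases}
\label{eq:bdry}
\end{equation}
These relations determine all the currents.
\end{theorem}

\begin{proof}
In each product, the sets $Q$ are the components of the complement of a connected set containing $r$. By (R1) they are regions. Eqs.~\eqref{eq:start} and~\eqref{eq:bdry} follow from the definitions and (T2), since the sets $\partial_{r,0}Q$ and $\partial_{v,0}Q$ occurring in them are empty.

\medskip\noindent\emph{Proof of Eq.~\eqref{eq:W}.}
Let $s>0$ be the smallest time on $\partial R$, attained at $v$, and write $t=t'+s\one_R$. The Jacobian is $1$. For fixed $v$, the variable $s$ ranges over $(0,\infty)$, and $t'$ ranges over the configurations on $R\setminus v$ in which $\partial R\setminus v$ is late. By (T1), the integral over $s$ gives $1/\lambda_R^+$. By (T2), the integral over $t'$ factorises over the components $Q$ of $R\setminus v$. Since $\partial_{v,0}Q=Q\cap\partial R$, the factors are the currents $X_{v,0}(Q)$.

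\medskip\noindent\emph{Proof of Eq.~\eqref{eq:F}.}
For $t$ in the domain of $F(S)$, let $s$ be the largest number such that $\partial S$ lies in one component of $\{a\in S:t_a\le-s\}$. Then $s>0$, and $s=-t_v$ for a unique $v\in S$. Write $t=t'-s\one_S$, so that $t'_v=0$. In $t'$, the set $\partial S$ lies in one component of $\{a\in S:t'_a\le0\}$. By maximality of $s$, it lies in no single cluster. That component therefore contains $v$ and equals $K_{d(v)}$, so $t'$ is in the domain of $Y_{v,d(v)}(S)$.

Conversely, take any $t'$ in that domain and any $s>0$. Then $t'-s\one_S$ is in the domain of $F(S)$, and the construction above returns the same $s$ and $v$. The Jacobian is $1$ and $t'\le0$ on $\partial S$, so (T1) gives the factor $1/\lambda_S^-$.

\medskip\noindent\emph{Proof of Eq.~\eqref{eq:X}.}
The domain of $X_{v,j}(R)$ is contained in that of $X_{v,j-1}(R)$. The difference consists of those configurations of the latter in which $w_j\in R$ is early. Given one of them, let $C$ be the cluster of $w_j$ and let $N=\overline C\subseteq R$. We have
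\[
N\cap\partial_{v,j-1}R\subseteq\partial N\subseteq C\,.
\]
The vertices on the left are late and those on the right are early, so $N$ avoids $\partial_{v,j-1}R$. Together with $w_j\in N$, this is exactly rule~1. The restriction $t|_N$ is in the domain of $F(N)$.

For a component $Q$ of $R\setminus N$, the set $\partial_{v,j}Q$ is the union of $Q\cap\partial_{v,j-1}R$ and the vertices of $Q$ adjacent to $N$. The latter are adjacent to $C$ without belonging to it, so they are late. Hence $t|_Q$ is in the domain of $X_{v,j}(Q)$.

Conversely, let $N$ obey rule~1, and glue arbitrary configurations from the domains of $F(N)$ and of the $X_{v,j}(Q)$. Then $\partial_{v,j-1}R$ is late and $w_j\in\partial N$ is early. Each line between different pieces joins an early vertex of $\partial N$ to a late vertex. So the cluster of $w_j$ is the cluster of $t|_N$ that contains $\partial N$, and its filling is $N$. The two constructions are inverse to each other, and (T2) factorises the integrand.

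\medskip\noindent\emph{Proof of Eq.~\eqref{eq:Y}.}
The domain of $Y_{v,j-1}(S)$ is contained in that of $Y_{v,j}(S)$. For $t$ in the difference, $K_j$ is the disjoint union of $K=K_{j-1}$ and a cluster $C\ni w_j$. The set $\partial S$ lies in $K\cup C$, but neither in $K$ nor in $C$. Hence both $K$ and $C$ are adjacent to $O=V\setminus S$. Put $T=\overline K$ and $N=\overline C$, which are regions inside $S$.

The set $O\cup K$ is connected, contains $r$ and avoids $C$, so it avoids $N$. Therefore $O\cup N$ is connected, contains $r$ and avoids $K$, so it avoids $T$. Thus $T\cap N=\emptyset$. By (R2), a line from $N$ to $T$ joins $C$ to $K$. Distinct clusters are not adjacent, so this line ends at $v$. Every neighbour of $v$ in $N$ lies in $\partial N\subseteq C$, and $C$ contains none of $w_1,\ldots,w_{j-1}$. So $N$ is attached at $(v,j)$, and the pair $(T,N)$ obeys rule~2.

The restriction $t|_N$ is in the domain of $F(N)$. The restriction to $T\setminus v$ is in the domain of $Y_{v,j-1}(T)$, because $\partial T\subseteq K$ and the vertex $v\in\partial T$ belongs to no cluster. Now let $Q$ be a component of $S\setminus(T\cup N)$. It does not meet $\partial S$. A vertex of $\partial_{v,j}Q$ is therefore adjacent to $K_j\setminus v$, or is one of $w_1,\ldots,w_j$. If it were early, it would belong to $K_j\subseteq T\cup N$. So it is late, and $t|_Q$ is in the domain of $X_{v,j}(Q)$.

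Conversely, let $(T,N)$ obey rule~2, and glue arbitrary configurations from these domains on the pieces $T\setminus v$, $N$ and $Q$. Each line between different pieces joins an early vertex of $(\partial T\setminus v)\cup\partial N$ to a late vertex of some $Q$. Hence (T2) applies, and the clusters of the glued configuration are those of the pieces. None of $w_1,\ldots,w_{j-1}$ lies in $N$, and those that lie in some $Q$ are late. So $K_{j-1}$ is the same as for the piece $T\setminus v$, and its filling is $T$. The cluster of $w_j\in\partial N$ has filling $N$. It follows that
\[
\partial S\subseteq\partial T\cup\partial N\subseteq K_j\,.
\]
The fillings of $K_{j-1}$ and of every cluster lie in one of the regions $T$, $N$, $Q$, each of which is smaller than $S$. By (R3), neither $K_{j-1}$ nor any cluster contains $\partial S$. The glued configuration thus lies in the difference of the two domains, and it returns the same pair $(T,N)$.

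\medskip
Finally, process the regions by increasing size. For each region, compute $Y$ with increasing $j$, then $F$ and $W$, and then $X$ with decreasing $j$. Every right-hand side is known when it is needed.
\end{proof}

Expanding the recursion gives a formula of the form \eqref{eq:master} with all ${\cal N}_\sigma=1$. By the proof above, each monomial is the integral over a cone spanned by $k$ independent vectors $\pm\one_S$, on which $\varphi$ is linear. Its regions are nested or disjoint. Every line is cut, because the cone has full dimension. All cuts orient a given line in the same way, because $\varphi$ is linear on the cone. So the monomials satisfy the first four selection criteria of Ref.~\cite{SborliniProc}, and the choice of root and neighbour orderings takes the place of the fifth. The existence of such an expansion is known \cite{CFF}. The gain comes from leaving it nested.

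\section{Computational cost}
\label{sec:cost}
We count arithmetic operations at one value of the spatial loop momenta.

\subsection{Arbitrary graphs}
Parallel lines enter Eq.~\eqref{eq:Phi} only through the sum of their energies. In this subsection we assume that they have been merged.

\begin{theorem}
\label{thm:cost}
Theorem~\ref{thm:rec} computes $\Phi$ from the causal propagators with $2B$ divisions, $O(nB^2)$ additions and multiplications, and no subtractions. The list of operations can be generated from $G$ in time $B^2n^{O(1)}$.
\end{theorem}

\begin{proof}
There is one division in Eq.~\eqref{eq:W} and one in Eq.~\eqref{eq:F} for each region.

A term of the sum in Eq.~\eqref{eq:X} is determined by the pair $(R,N)$. Indeed, $v$ is the only vertex outside $R$ adjacent to $N$, and $w_j$ is its first neighbour in $N$. A term of the sum in Eq.~\eqref{eq:Y} is determined by $(T,N)$. Here $v$ is the only vertex of $T$ adjacent to $N$, the index $j$ is fixed as before, and $S=\overline{T\cup N}$ by (R3). So these sums contain at most $2B^2$ terms in the whole recursion, each with at most $n$ factors.

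All other steps, including the calculation of the $\lambda_S^\pm$, take $O(n^2B)$ operations. Removing one line from a spanning tree defines a region, so $B\ge n-1$, and the total is $O(nB^2)$.

To list the regions, start from $\cc(V\setminus r)$. For each new region $R$ and each $v\in\partial R$, add the components of $R\setminus v$. This finds every region $S$. In fact, if $S\subsetneq R$, a path in $V\setminus S$ from $r$ to $R\setminus S$ enters $R$ at a vertex $v\in\partial R\setminus S$, and $S$ lies in a component of $R\setminus v$. Rules 1 and 2 are then tested on all pairs of regions.
\end{proof}

When all causal propagators are real and positive, every intermediate quantity is non-negative, so no cancellation occurs. Coinciding on-shell energies cause no difficulty either. A raised propagator is therefore treated by inserting two-valent vertices with $p_a=0$.

\subsection{Matrix-valued lines and numerators}
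\label{ssec:matrix}
The recursion uses the propagator only through the exponential law. This allows an extension that we need below. Give each orientation of each line a row vector $\alpha$, a square matrix $A$ with positive eigenvalues, and a column vector $\beta$. When a time $\tau>0$ elapses along that orientation, let the line contribute $\alpha\,e^{-A\tau}\beta$ in place of $e^{-E\tau}$.

The currents become tensors, as follows. In $W$ and $X_{v,j}$, a line entering the region at $b$ contributes the column $e^{-At_b}\beta$. In $F$ and $Y_{v,j}$, a line leaving the region from $a$ contributes the row $\alpha\,e^{-A|t_a|}$. The lines at $v$ are an exception and carry no index in $X_{v,j}$ and $Y_{v,j}$. They are included in full, with $t_v=0$, if their other end is in the region, and they are omitted otherwise. Theorem~\ref{thm:rec} then holds with three changes.
\begin{enumerate}
\item The number $\lambda_S^\pm$ becomes the operator $\Lambda_S^\pm=\sum_{e\in\delta S}A_e\pm\sum_{a\in S}p_a$. Each $A_e$ acts on its own index. It belongs to the orientation into $S$ for the upper sign, and out of $S$ for the lower sign.
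\item An index shared by two factors of a product is contracted.
\item The lines at $v$ are closed with $\beta$ in the factors $F(N)$, and with $\alpha$ in the relation $X_{v,d(v)}=W$. Each line joining $v$ to the outside of the region supplies a tensor factor $\beta$ to the summand of Eq.~\eqref{eq:W}, and a tensor factor $\alpha$ to that of Eq.~\eqref{eq:F}.
\end{enumerate}
The proof uses the same decompositions of the same domains. Properties (T1) and (T2) are replaced by $e^{-A(\tau+\tau')}=e^{-A\tau}e^{-A\tau'}$ on each cut line, and the integral over the shift is $\int_0^\infty ds\,e^{-s\Lambda}=\Lambda^{-1}$.

As a first application, take a numerator $\prod_e{\cal N}_e(q_{e,0})$ with factors of degree at most one. Since
\[
\frac{{\cal N}_e(q_0)}{E_e^2-q_0^2}=\frac1{2E_e}\left[\frac{{\cal N}_e(E_e)}{E_e-q_0}+\frac{{\cal N}_e(-E_e)}{E_e+q_0}\right],
\]
this is the $1\times1$ case with $A=E_e$, $\beta=1$ and $\alpha={\cal N}_e(\pm E_e)$. The upper sign applies when $q_e$ flows forward in time. The factors $\alpha$ add $O(n^2B)$ multiplications, so the operation count of Theorem~\ref{thm:cost} still holds.

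\subsection{Fixed number of loops}
The integral $\Phi$ factorises at a cut vertex, so it is enough to consider graphs without one.

\begin{theorem}
\label{thm:loops}
Let $G$ have $L\ge1$ loops, $m$ lines and no cut vertex. Then $\Phi$ can be computed from the $\lambda_S^\pm$ and the $2E_e$ with $O(m^{L+1})$ operations, where the constant depends only on $L$. There are no subtractions, and the only divisors are the $\lambda_S^\pm$ and the $2E_e$.
\end{theorem}

\begin{proof}
Keep the vertices of degree at least three, or any two vertices if $L=1$, and choose the root among them. They are joined by chains of lines. Regarding each chain as a single line gives the \emph{skeleton}. This is an $L$-loop graph without self-loops, with at most $\max(2,3L-3)$ lines. We turn each chain into a matrix-valued line and apply the recursion to the skeleton.

\medskip\noindent\emph{Chains.}
Orient the lines along their chains. By routing the external energies through a spanning tree, write $\sum_ap_at_a=\sum_e\kappa_e\tau_e$, where $\tau_e$ is the time difference along $e$. In a chain with lines $1,\ldots,h$, put $x_i=E_i+\kappa_i$ and $y_i=E_i-\kappa_i$, which are positive for small $p$. Line $i$ contributes
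\[
\theta(\tau)e^{-x_i\tau}+\theta(-\tau)e^{y_i\tau}
=2E_i\;\big[\theta(\tau)e^{-x_i\tau}\big]*\big[\theta(-\tau)e^{y_i\tau}\big]\,,
\]
where $*$ denotes convolution. Integrating the inner times of the chain gives the convolution $g(\tau)$ of all these functions.

Let $A_x$ be the $h\times h$ matrix with diagonal $x_1,\ldots,x_h$, entries $-1$ just above the diagonal, and zeros elsewhere. Define $A_y$ in the same way. The convolution of the $h$ forward exponentials is $\theta(\tau)(e^{-A_x\tau})_{1h}$, and similarly for the backward ones. With $c=\prod_i2E_i$, we obtain for $\tau>0$
\begin{equation}
g(\tau)=c\int_0^\infty ds\,(e^{-A_x(s+\tau)})_{1h}\,(e^{-A_ys})_{1h}
=c\sum_{i=1}^hJ_{ih}\,(e^{-A_x\tau})_{ih}\,,
\end{equation}
where $J_{ij}=\int_0^\infty ds\,(e^{-A_xs})_{1i}(e^{-A_ys})_{1j}$. This is a matrix-valued line with $A=A_x$, $\alpha_i=cJ_{ih}$ and $\beta_i=\delta_{ih}$. The opposite orientation has $A=A_y$, $\alpha_i=cJ_{hi}$ and the same $\beta$. Integrating the $s$-derivative of the integrand of $J_{ij}$ gives
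\begin{equation}
J_{ij}=\frac{\delta_{i1}\delta_{j1}+J_{i-1,j}+J_{i,j-1}}{x_i+y_j}\,,\qquad J_{0j}=J_{i0}=0\,.
\label{eq:J}
\end{equation}
For $i=j$ the divisor is $2E_i$. Otherwise it is a causal propagator of the segment between lines $i$ and $j$, which is a region because $G$ has no bridge. All chains together cost $O(m^2)$ operations.

\medskip\noindent\emph{Denominators.}
We apply Sec.~\ref{ssec:matrix} to the skeleton, with the external energies now absorbed in the matrices. The number of tensor operations depends only on $L$, and each index takes at most $m$ values. It remains to bound the cost of one operation.

A partition of a connected $L$-loop graph into $\nu$ connected parts cuts at most $L+\nu-1$ lines, since each part retains a spanning tree. Hence every current has at most $L+1$ indices. The operator $\Lambda_S^\pm$ is triangular, and each row and column has at most $L+1$ non-zero off-diagonal entries, all equal to $-1$. Its inverse is applied by back-substitution with $O(m^{L+1})$ operations and no subtractions. A diagonal entry corresponds to cutting one line in each chain of $\delta S$. Such a cut leaves two connected parts of $G$, and the entry is its causal propagator.

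\medskip\noindent\emph{Products.}
The products in Eqs.~\eqref{eq:start}, \eqref{eq:W}, \eqref{eq:F} and~\eqref{eq:bdry}, and the closing of lines at $v$, involve only the indices of a single cut. They cost $O(m^{L+1})$ operations. In the other two equations, we first close the lines from $N$ to $v$ and then multiply in a suitable order.

In Eq.~\eqref{eq:X}, start from $N$ and absorb the sets $Q$ one at a time. Each $Q$ is adjacent both to $N$ and to $V\setminus R$, because $R$ and $V\setminus N$ are connected.

In Eq.~\eqref{eq:Y}, start from $T$, absorb the sets $Q$, and absorb $N$ last. No $Q$ is adjacent to $V\setminus S$. Since $V\setminus T$ and $V\setminus N$ are connected, each $Q$ is adjacent to both $T$ and $N$, and $N$ is adjacent to $V\setminus S$.

In both cases, at each step the set accumulated so far, the set being absorbed and the rest of the skeleton are three connected parts. They cut at most $L+2$ lines, and every index in the step belongs to one of these lines. One of them joins $v$ to $w_j$ and carries no index. So the step involves at most $L+1$ indices and costs $O(m^{L+1})$ operations.
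\end{proof}

Eq.~\eqref{eq:J} is a lattice-path form of the one-dimensional partial fraction recursion of Ref.~\cite{cLTD}. The form $\alpha\,e^{-A\tau}\beta$ is familiar from phase-type distributions \cite{Neuts}.

The operation count of Theorem~\ref{thm:loops} also holds if each chain carries a numerator ${\cal N}(z)$, a polynomial of degree less than $2h$ in its energy $z=q_{i,0}+\kappa_i$. Without the numerator, the chain is $\alpha(A_x-z)^{-1}\beta+\alpha'(A_y+z)^{-1}\beta$, where $\alpha'$ belongs to the opposite orientation. After multiplication by ${\cal N}(z)$ it still vanishes at infinity, so it equals the sum of its principal parts. The only change is therefore $\alpha\to\alpha\,{\cal N}(A_x)$ and $\alpha'\to\alpha'{\cal N}(-A_y)$, which costs $O(h^2)$ operations.

\subsection{Lower bounds}
Fix the energies $E_e>0$, and regard $\Phi$ as a rational function of the $k$ variables $p_a$ with $a\ne r$. The points and hyperplanes in the next proof are the vertices and facets of the graphical zonotope discussed in Ref.~\cite{Rios}. The distinction between fractions with dependent and independent denominators follows Ref.~\cite{BrionVergne}.

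\begin{theorem}
\label{thm:lower}
(i) Suppose that $\Phi$ is a sum of $M$ terms, each a polynomial in $p$ divided by a product of $k$ affine functions of $p$. Then $M$ is at least the number of acyclic orientations of $G$.

(ii) Any fixed sequence of additions, subtractions, multiplications and divisions by affine functions of $p$ that computes $\Phi$ contains at least $2B$ divisions.
\end{theorem}

\begin{proof}
(i) For an acyclic orientation $o$, let ${\cal C}_o$ be the open cone of times that induce it. Define $z_o$ by
\[
-z_o\cdot t=\sum_eE_e\,\big(t_{{\rm head}(e)}-t_{{\rm tail}(e)}\big)\,.
\]
For $t\in{\cal C}_o$ this expression is strictly larger than for any other orientation, so the points $z_o$ are distinct. We have
\[
\Phi(p)=\sum_o\Phi_o(p-z_o)\,,\qquad \Phi_o(x)=\int_{{\cal C}_o}dt\;e^{-x\cdot t}\,.
\]
Splitting ${\cal C}_o$ into total time orderings writes $\Phi_o$ as a sum of reciprocals of products of $k$ independent linear forms. Such forms vanish simultaneously only at the origin. Hence, for generic $x$,
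\[
\lim_{\epsilon\to0}\epsilon^k\,\Phi(z_o+\epsilon x)=\Phi_o(x)\,.
\]
In the assumed sum, a term survives this limit only if all its $k$ denominators vanish at $z_o$. It then becomes a constant divided by $k$ linear forms in $x$.

Suppose that these forms are linearly dependent in every surviving term. Each such term is annihilated by a derivative in some non-zero direction. The product $D(\partial)$ of these derivatives annihilates $\Phi_o$, so
\[
\int_{{\cal C}_o}dt\;D(-t)\,e^{-x\cdot t}=0
\]
on an open set of $x$. Since $D$ is a non-zero polynomial, this contradicts the injectivity of the Laplace transform. So some term has $k$ independent denominators that vanish at $z_o$. These denominators determine the point $z_o$, so different orientations require different terms.

(ii) The $2B$ hyperplanes $\lambda_S^\pm=0$ are distinct, and every pole of the output must come from a divisor. It suffices to check that each of them is a pole of $\Phi$. Given $S$, define $p^*$ by
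\[
\sum_ap_a^*t_a=-\sum_{e=ab\in\delta S,\ a\in S}E_e\,(t_a-t_b)\,.
\]
At $p=p^*$ the function $\varphi$ is non-negative. Since $S$ and $V\setminus S$ are connected, it vanishes only on the ray spanned by $\one_S$. So $\lambda_S^+$ is the only causal propagator that vanishes at $p^*$. By subadditivity, $\varphi(t+s\one_S)\le\varphi(t)$ for $s\ge0$, and the integral \eqref{eq:Phi} diverges there. It converges at $p=\eta p^*$ for $0\le\eta<1$, and Fatou's lemma gives $\Phi(\eta p^*)\to\infty$ as $\eta\to1$. By Theorem~\ref{thm:rec} the only possible poles are the causal ones, so $\lambda_S^+=0$ is a pole. The symmetry $\Phi(p)=\Phi(-p)$ gives the pole $\lambda_S^-=0$.
\end{proof}

Part (ii) shows that Theorem~\ref{thm:loops} is sharp within this class of schemes. If two vertices are joined by $L+1$ chains of equal length, cutting one line in each chain gives $B\ge\big(m/(L+1)\big)^{L+1}$.

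Part (i) shows that no choice of selection rules or numerators can make Eq.~\eqref{eq:master} short. Consider the ladder of $L$ boxes, with $n=2L+2$. Its chromatic polynomial is $q(q-1)(q^2-3q+3)^L$. The number of acyclic orientations is the absolute value of this polynomial at $q=-1$ \cite{Stanley}, so $M\ge2\cdot7^L$. The ladder also has at least $3^L$ spanning trees, obtained by deleting one of the three new lines of each successive box. On the other hand, all its vertices lie on the outer cycle and its rungs do not cross. The two sides of a connected partition are therefore arcs of that cycle, and $B=\binom n2$. Theorem~\ref{thm:cost} evaluates the ladder with $O(L^5)$ operations.

\section{Examples: the pentagon and a two-loop graph}
\label{sec:examples}
For a one-loop polygon, label the vertices $1,\ldots,k,r$ in cyclic order. The regions are the intervals $[a,b]$ with $1\le a\le b\le k$. Put $F_{a+1,a}=1$ and $W_{aa}=1/\lambda_{aa}^+$. Eliminating $X$ and $Y$ from Theorem~\ref{thm:rec} gives
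\begin{align}
F_{ab}&=\frac1{\lambda_{ab}^-}\sum_{v=a}^bF_{a,v-1}\,F_{v+1,b}\,,\\
W_{ab}&=\frac1{\lambda_{ab}^+}\sum_{c=a}^{b-1}\big(F_{a+1,c}\,W_{c+1,b}+W_{a,c}\,F_{c+1,b-1}\big)\qquad(a<b)\,,\\
\Phi&=F_{1k}+\sum_{1\le a\le b\le k}F_{1,a-1}\,W_{ab}\,F_{b+1,k}\,.
\end{align}
For the pentagon, the ten intervals are the ten partitions listed in Ref.~\cite{SborliniProc}, and
\begin{align}
\Phi={}&F_{14}+W_{14}+F_{11}W_{24}+W_{13}F_{44}+F_{12}W_{34}+F_{11}W_{23}F_{44}+W_{12}F_{34}\nonumber\\
&+F_{13}W_{44}+F_{12}W_{33}F_{44}+F_{11}W_{22}F_{34}+W_{11}F_{24}\,.
\label{eq:pentagon}
\end{align}
For intervals of length $1,2,3,4$, the current $F$ contains $1,2,5,14$ monomials and $W$ contains $1,2,6,20$. So Eq.~\eqref{eq:pentagon} expands into $70$ monomials. This agrees in number with the $35$ entangled thresholds of Ref.~\cite{SborliniProc} and their time reverses. At $E_e=1$ and $p=0$, every causal propagator equals $2$, and we recover
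\[
\Phi=\frac{70}{16}=\int\frac{d\omega}{2\pi}\left(\frac2{1+\omega^2}\right)^5 .
\]

Clusters in a polygon have no holes, so we also check a graph where fillings matter. Join two vertices $a$ and $b$ through three two-valent vertices $r,1,2$, and take $E_e=1$, $p=0$. For the regions $\{1\}$, $\{a\}$, $\{a,1\}$ and $\{a,1,2\}$, the recursion gives $F=W=\frac12,\frac13,\frac5{18}$ and $\frac{29}{108}$, respectively. For $S=V\setminus r$ it gives
\begin{align*}
W(S)&=\tfrac12\cdot2\left[\tfrac{29}{108}+2\cdot\tfrac12\cdot\tfrac5{18}+\tfrac14\cdot\tfrac13\right]=\tfrac{68}{108}\,,\\
F(S)&=\tfrac12\left[2\cdot\tfrac19\cdot\tfrac12+2\left(\tfrac{29}{108}+2\cdot\tfrac5{18}\cdot\tfrac12\right)\right]=\tfrac{65}{108}\,.
\end{align*}
The first term of $F(S)$ comes from $v=1$ or $v=2$, with the other of these two vertices late and enclosed by early ones.

Now order the neighbours of $r$ as $w_1=a$, $w_2=b$, and compute $\Phi=X_{r,0}(S)$. The sum in Eq.~\eqref{eq:X} with $j=2$ is $2\cdot\frac13\cdot\frac{29}{108}+2\big(\frac5{18}\big)^2=\frac{36}{108}$. The sum with $j=1$ contains the same terms with $a$ and $b$ exchanged, together with $F(S)$ and $F(\{a\})F(\{b\})W(\{1\})W(\{2\})=\frac3{108}$. Hence
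\[
\Phi=\frac{68+36+36+65+3}{108}=\frac{52}{27}=\int d\tau\,(1+|\tau|)^3e^{-3|\tau|}\,,
\]
where the last expression is obtained by integrating the three two-valent vertices directly.

\section{Conclusions}
\label{sec:conclusions}
We have given a recursion for the causal representation of any connected Feynman graph, in which every intermediate object is attached to a physical threshold. Its size is polynomial in the number of thresholds, and it needs neither a list of acyclic orientations nor a separate rule to remove degenerate terms. At fixed loop order, a causal and subtraction-free evaluation is possible with $O(m^{L+1})$ operations, which is optimal among schemes with linear denominators. Expanded formulae of the type \eqref{eq:master} cannot reach these bounds.

These results count operations for the integrand of a single graph. We have not implemented the recursion and make no claim about running times, and the thresholds of the remaining spatial integrals still need to be regulated. The bounds cover numerators that factorise over lines or chains. A general numerator must first be reduced to a sum of such products, and the cost grows with the number of summands. For arbitrary graphs, the gap between the lower bound $2B$ and the upper bound $O(nB^2)$ remains open.

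\end{document}
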